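\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Un}{\mathcal{U}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Finding homogeneous sets and cliques using quantum edge queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ramsey search problem for quantum algorithms: find a clique or an independent set of size $\frac12\log_2 n$ in an $n$-vertex graph with as few queries to the adjacency matrix as possible.
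We show that on the random graph $G(n,1/2)$ its query complexity is $n^{1/4+o(1)}$, so the greedy algorithm accelerated by Grover search has the optimal exponent.
This settles a case left open by Xin, and raises the worst-case lower bound from $n^{1/12}$ to $n^{1/4-o(1)}$.
We also determine the whole trade-off between queries and clique size.
For every $\delta\in(0,2]$, the largest clique that $n^\delta$ quantum queries can find in $G(n,1/2)$ has size $(\min\{2\delta,1+\delta/2\}+o(1))\log_2 n$.
\end{abstract}

\noindent\emph{Keywords and phrases:} Quantum query complexity, Ramsey search, random graphs, cliques, adaptive algorithms\\
\emph{MSC2020 codes:} 68Q12, 05C80, 05C55, 68Q17

\section{Introduction}\label{sec:intro}

A theorem that guarantees a subgraph need not tell us how much of the graph we must inspect in order to locate it.
Ramsey's theorem is a standard example.
A set of vertices is \emph{homogeneous} if it is a clique or an independent set.
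By the argument of Erd\H{o}s and Szekeres~\cite{ES}, every graph on $n$ vertices has a homogeneous set of size $\lfloor\frac12\log n\rfloor+1$, and one can be found by querying $O(n)$ pairs.
(Throughout, $\log$ has base 2.)
The task of finding such a set is the \emph{Ramsey search problem}.
It has been studied in proof complexity, in cryptography and in the theory of total search problems; see \cite{Kra,KNY,JLRX}.

Jain et al.~\cite{JLRX} asked for the query complexity of this problem, both for classical and for quantum algorithms.
For classical algorithms, Xin~\cite{Xin} derived the lower bound $\Omega(n^{1-1/\sqrt2})$ from the work of Conlon et al.~\cite{CFGH} on online Ramsey numbers.
In the quantum case, Xin gave an algorithm with $\widetilde O(n^{1/2})$ queries, which also rules out a nearly linear lower bound reported in \cite{JLRX}.
The best quantum lower bound so far was $\Omega(n^{1/12})$, obtained in \cite{Xin} from the reduction to Ramsey search from collision finding \cite{KNY,JLRX}.

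That reduction produces graphs with many twin vertices, and it says nothing about the most natural input, the random graph $G(n,1/2)$.
There one can grow a clique greedily, finding each new common neighbor by Grover search.
With $T\leq\sqrt n$ queries this gives a clique of size about $2\log T$.
In particular, $\widetilde O(n^{1/4})$ queries solve the Ramsey search problem on $G(n,1/2)$ \cite{Xin}.
The corresponding lower bound is listed as open in \cite[Table 1]{Xin}.
In this paper we prove it.

We use the usual model.
Let $V=\{1,\ldots,n\}$, and let $x_{uv}\in\{0,1\}$ indicate whether $uv$ is an edge of the input graph $G$.
An algorithm works in a finite-dimensional Hilbert space with basis vectors $|uv,b,z\rangle$, where $uv$ is a pair, $b$ is a bit and $z$ is the workspace.
A query $\Or$ multiplies $|uv,b,z\rangle$ by $(-1)^{bx_{uv}}$; this is equivalent to adding $x_{uv}$ to the bit $b$.
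The states of the algorithm are $\psi_0$ and $\psi_{t+1}=\Un_{t+1}\Or\psi_t$, where the unit vector $\psi_0$ and the unitaries $\Un_t$ do not depend on $G$.
The output is obtained by a projective measurement $\{\Lambda_S\}_{S\subseteq V}$ of the last state.
Random choices and intermediate measurements can be simulated in this model, and only the queries are counted.

\begin{theorem}\label{thm:greedy}
A quantum algorithm that makes $T\geq 1$ queries to $G(n,1/2)$ outputs a clique of size at least
\[
2\log T+6\sqrt{\log n\,\log\log n}
\]
with probability $o(1)$ as $n\to\infty$, uniformly in $T$ and in the algorithm.
\end{theorem}

\begin{corollary}\label{cor:ramsey}
For large $n$, a quantum algorithm that solves the Ramsey search problem on $G(n,1/2)$ with probability at least $1/2$ makes at least
\[
n^{1/4}\,2^{-4\sqrt{\log n\,\log\log n}}
\]
queries.
Hence, the quantum query complexity of the problem is $n^{1/4+o(1)}$ on $G(n,1/2)$, and at least $n^{1/4-o(1)}$ in the worst case.
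\end{corollary}

The largest clique in $G(n,1/2)$ has size $(2+o(1))\log n$ with high probability~\cite{BE}, so Theorem~\ref{thm:greedy} gives no information once $T\geq n$.
This is the range of the clique query problem of Feige et al.~\cite{FGNRT}, who asked how large a clique can be found with $n^\delta$ classical queries for $\delta\in[1,2)$.
They found cliques of size about $(1+\delta/2)\log n$.
Alweiss et al.~\cite{ABHM} proved the upper bound $\big(1+\sqrt{1-(2-\delta)^2/2}+o(1)\big)\log n$, and stronger bounds for a limited number of rounds are due to Feige and Ferster~\cite{FF} and to Cs\'oka and Pongr\'acz~\cite{CP}.

Quantum algorithms for cliques in $G(n,1/2)$ were considered already by Childs et al.~\cite{CFGG}, but we are not aware of a query lower bound for them in this range.
Even in the worst case, superlinear bounds for cliques of fixed size are very recent; see Gilani and Zhou~\cite{GZ} and Cornelissen et al.~\cite{CGZ}.
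Our second theorem covers these larger numbers of queries.

\begin{theorem}\label{thm:large}
A quantum algorithm that makes $T$ queries to $G(n,1/2)$, where $1\leq T\leq n^2$, outputs a clique of size at least
\[
\log n+\tfrac12\log T+6(\log n)^{4/5}
\]
with probability $o(1)$ as $n\to\infty$, uniformly in $T$ and in the algorithm.
\end{theorem}

Let $\alpha_{\mathrm q}(\delta)$ be the supremum of those $\alpha$ for which $n^\delta$ quantum queries suffice to find a clique of size $\alpha\log n$ in $G(n,1/2)$ with probability at least $1/2$, for all large $n$.
The two theorems together determine this function.

\begin{corollary}\label{cor:alpha}
For every $\delta\in(0,2]$ we have $\alpha_{\mathrm q}(\delta)=\min\{2\delta,\,1+\delta/2\}$.
\end{corollary}

The two expressions meet at $\delta=2/3$.
For instance, $n^{1/2+o(1)}$ quantum queries are needed to reach size $\log n$, and $n^{2/3+o(1)}$ to reach size $\frac43\log n$.
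For $\delta\geq1$ the optimum is attained by the classical algorithm of \cite{FGNRT}, so in this range quantum queries do not help.
In particular, finding a clique of size $(2-o(1))\log n$ takes $n^{2-o(1)}$ quantum queries, although such a clique can be verified with $O(\log^2 n)$ queries.

Our proofs have parallels with the encoding method of \cite{FGNRT,FF}, in the form given to it by Cs\'oka and Pongr\'acz~\cite{CP}.
There a clique is encoded by the steps at which the edges of a matching were queried, together with the names of the other vertices.
A pair is \emph{critical} if it was queried earlier than a matching edge covering one of its endpoints.
Each non-critical pair contributes a factor $1/2$ to a union bound over the codes, and the choice of a good code becomes a separate combinatorial problem.
We adapt the notion of a critical pair, but not the estimates for matchings.
Our codes consist of a few stars and a clique in a small set of vertices, and they have only $o(\log^2 n)$ bits.
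It is then enough to find a small proportion of non-critical pairs.

A quantum algorithm has no list of queried pairs.
As in Zhandry's compressed oracle method~\cite{Zha}, we replace this list by the Fourier support of the state, viewed as a function of the input.
The recursion in Lemma~\ref{lem:rec} is of the kind used by Liu and Zhandry~\cite{LZ} and by Hamoudi and Magniez~\cite{HM}.
Following this support across a threshold, as we do in Proposition~\ref{prop:hidden}, is also the approach taken in \cite{GZ} for cliques of fixed size.
The new ingredients are the short codes, which rest on Lemma~\ref{lem:thin}, and the two ways in which we combine them with the Fourier support.

\section{Two combinatorial problems}\label{sec:comb}

This section involves no algorithms.
We pose two counting questions about random graphs.
The answer to the first is used in both theorems, and the answer to the second provides the codes for Theorem~\ref{thm:large}.

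From now on $n$ is sufficiently large, and
\[
L=\log n,\qquad \lambda=L^4.
\]
Let $p\in[1/2,1)$, possibly depending on $n$.
In a graph on $V$, we write $N(K)$ for the set of common neighbors of a set $K$, with $N(\emptyset)=V$, and $c_j(U)$ for the number of $j$-cliques in a set $U$, with $c_0(U)=1$.
We say that $U$ is \emph{$(A,j)$-thin} if
\[
|U\cap N(K)|\leq Ap^{|K|/2}\qquad\text{for all $K\subseteq U$ with $|K|<j$.}
\]
The square root has a natural meaning: $A$ steps of quantum search find about $A\sqrt q$ elements of a set of density $q$.

\begin{question}\label{que:thin}
How many $j$-cliques can an $(A,j)$-thin set of $G(n,p)$ contain, if the set may be chosen after the graph is revealed?
\end{question}

A fixed set of $A$ vertices contains about $(Ap^{j/2})^j$ cliques of size $j$ in expectation, up to a factor $j^{O(j)}$.
We show that no thin set contains substantially more, as long as $Ap^{j/2}\geq\lambda$.
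The idea is to remove the vertices one by one, always choosing a vertex whose neighborhood contains no more than its share of the remaining cliques.
We first describe the only obstruction to this.

A set $Y$ is \emph{$(\beta,j)$-bounded} if every $B\subseteq Y$ with $|B|\leq j$ lies in at most $\beta^{j-|B|}$ of the $j$-cliques in $Y$.
A pair $(X,Y)$ of disjoint vertex sets is \emph{bad} if $X\neq\emptyset$, $|Y|\leq32L|X|$, and there are an integer $1\leq j\leq4L$ and a real $\beta\geq\lambda$ such that
\begin{itemize}
\item $Y$ is $(\beta,j)$-bounded, and
\item $c_j(Y\cap N(v))>6(p\beta)^j$ for every $v\in X$.
\end{itemize}
Whether $(X,Y)$ is bad depends only on the subgraph induced by $X\cup Y$.
The proof of the next lemma uses the high moment method familiar from upper tail estimates; cf.~\cite{JOR}.

\begin{lemma}\label{lem:bad}
In $G(n,p)$ we have
\[
\sum_{(X,Y)}4^{|X|+|Y|}\,\Prob\big((X,Y)\text{ is bad}\big)\leq n^{-5L}.
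\]
\end{lemma}

\begin{proof}
Fix $X$, $Y$ and $j$, and reveal the edges inside $Y$.
It suffices to consider the smallest $\beta\geq\lambda$ for which $Y$ is $(\beta,j)$-bounded.
Put $m=\lfloor L^3/8\rfloor$, so that $mj\leq\lambda/2\leq p\beta$.
Let $D\subseteq Y$ with $|D|\leq mj$.
Grouping the $j$-cliques $C$ in $Y$ according to $B=C\cap D$, we obtain
\[
\sum_C p^{|C\setminus D|}\leq\sum_{B\subseteq D}(p\beta)^{j-|B|}=(p\beta)^j\Big(1+\frac1{p\beta}\Big)^{|D|}\leq e(p\beta)^j.
\]
For $v\in X$ let $f_v=c_j(Y\cap N(v))$.
Summing over $C_m,C_{m-1},\ldots,C_1$ in this order, with $D$ the union of the cliques of smaller index, gives
\[
\E f_v^m=\sum_{C_1,\ldots,C_m}p^{|C_1\cup\cdots\cup C_m|}\leq\big(e(p\beta)^j\big)^m.
\]
By Markov's inequality, $f_v>6(p\beta)^j$ has probability at most $(e/6)^m\leq2^{-m}$.
Given the edges inside $Y$, the variables $f_v$ are independent.
Hence, $(X,Y)$ is bad with probability at most $4L\,2^{-m|X|}$.

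Let $w=|X|+|Y|$.
A pair can only be bad if $|X|\geq\max\{1,w/(33L)\}$, and then $m|X|\geq m/2+mw/(66L)$.
There are at most $(2n)^w$ pairs with a given $w$, so the sum in the lemma is at most
\[
4L\,2^{-m/2}\sum_{w\geq1}\big(8n\,2^{-m/(66L)}\big)^w.
\]
As $m$ has order $L^3$, this is less than $2^{-5L^2}=n^{-5L}$.
\end{proof}

The following deterministic statement answers Question~\ref{que:thin}.

\begin{lemma}\label{lem:thin}
Let $0\leq j\leq4L$ and $Ap^{j/2}\geq\lambda$.
Let $U$ be an $(A,j)$-thin set such that there is no bad pair $(X,Y)$ with $X\cup Y\subseteq U$.
Then
\[
c_j(U)\leq\big(20Ap^{j/2}\big)^j.
\]
In particular, if $j$ is the largest integer with $Ap^{j/2}\geq\lambda$, then $c_j(U)\leq(30\lambda)^j$.
\end{lemma}

\begin{proof}
We use induction on $j$, for all $A$ and $U$ simultaneously.
The case $j=0$ is trivial, and $j=1$ follows from $|U|\leq A$.
Let $j\geq2$, and put $i=j-1$ and $\beta=20Ap^{i/2}\geq\lambda$.

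If $B\subseteq U$ and $|B|\leq i$, then $U\cap N(B)$ is $(Ap^{|B|/2},i-|B|)$-thin.
The induction hypothesis applies to this set, because $Ap^{|B|/2}p^{(i-|B|)/2}=Ap^{i/2}\geq\lambda$.
It yields $c_{i-|B|}(U\cap N(B))\leq\beta^{i-|B|}$.
Thus $U$ and all its subsets are $(\beta,i)$-bounded.

We claim that every nonempty $U'\subseteq U$ contains a vertex $v$ with
\begin{equation}\label{eq:peel}
c_i(U'\cap N(v))\leq12(p\beta)^i.
\end{equation}
Assume that $U'$ has no such vertex.
Put the vertices of $U'$ into a set $X_0$ independently with probability $1/(16L)$, and let $Y=U'\setminus X_0$.
Let $X$ consist of those $v\in X_0$ for which $c_i(Y\cap N(v))>6(p\beta)^i$.
Given that $v\in X_0$, each $i$-clique in $U'\cap N(v)$ meets $X_0$ with probability at most $i/(16L)\leq1/4$.
By Markov's inequality, with probability at least $1/2$ no more than half of these cliques meet $X_0$, and then $v\in X$.
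Therefore $\E|X|\geq|U'|/(32L)$.
For an outcome with $|X|\geq|U'|/(32L)$ the pair $(X,Y)$ is bad, a contradiction.

Now delete the vertices of $U$ one at a time, always choosing a vertex that satisfies \eqref{eq:peel} in the current set.
Counting each $j$-clique when its first vertex is deleted, we get
\[
c_j(U)\leq12A(p\beta)^i=\frac{12}{20\sqrt p}\big(20Ap^{j/2}\big)^j\leq\big(20Ap^{j/2}\big)^j.
\]
For the last assertion, the maximality of $j$ gives $Ap^{j/2}<\sqrt2\,\lambda$.
\end{proof}

In the second question we fix the parameters
\begin{equation}\label{eq:par}
\rho=L^{-1/5},\qquad p=\frac{1+\rho}2,\qquad \ell=\lceil L^{4/5}\rceil,\qquad M=\Big\lfloor\frac\rho8\binom\ell2\Big\rfloor\sim\frac{L^{7/5}}{16}.
\end{equation}
Let $Z$ be a set of pairs, which we also view as a graph on $V$.
Later its elements will play the role of the critical pairs.
For a set $S$ of at least $\ell$ vertices, let
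\[
\sigma(S,Z)=\min_{W\subseteq S,\ |W|=\ell}\Big|Z\cap\binom W2\Big|.
\]
We say that $Z$ \emph{saturates} $S$ if $\sigma(S,Z)\geq M$.

\begin{question}\label{que:sat}
How many $k$-cliques of $G(n,p)$ can be saturated by a set of $T$ pairs, if the pairs may be chosen after the graph is revealed?
\end{question}

\begin{proposition}\label{prop:code}
Let $1\leq T\leq n^2$ and $k=\lceil L+\frac12\log T+6L^{4/5}\rceil$.
With the parameters \eqref{eq:par}, the graph $H\sim G(n,p)$ has the following property with probability $1-o(1)$: every set $Z$ of at most $T$ pairs saturates at most $2^{L^{13/10}}$ cliques of size $k$ in $H$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bad}, we may assume that $H$ has no bad pair.
We may also assume that
\begin{equation}\label{eq:nbr}
|N(K)|\leq2np^{|K|}+\lambda/2\qquad\text{whenever }|K|\leq4L.
\end{equation}
Indeed, $\E e^{|N(K)|}\leq\exp(2np^{|K|})$, so a given $K$ violates \eqref{eq:nbr} with probability at most $e^{-\lambda/2}$, and there are at most $(n+1)^{4L}$ sets $K$.

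Fix $Z$, and let $d=\sqrt T$.
Call a vertex \emph{heavy} if its degree in $Z$ exceeds $d$, and \emph{light} otherwise.
There are at most $2d$ heavy vertices.
Let $r=\lceil9\rho^{-1}\ln k\rceil=O(L^{1/5}\log L)$.
For a set $I$ of at most $r$ light vertices, let $U(I)$ consist of the heavy vertices, the set $I$, and all vertices joined to $I$ by a pair in $Z$.
Then $|U(I)|\leq2d+r(d+1)\leq Ld$.

Let $S$ be a $k$-clique of $H$ saturated by $Z$.
We show that $|S\setminus U(I)|<\ell$ for some such $I$.
Start with $I=\emptyset$, and suppose that $S'=S\setminus U(I)$ still has at least $\ell$ vertices.
By averaging over its $\ell$-subsets, the density of $Z$ in $S'$ is at least $M/\binom\ell2\geq\rho/9$.
Hence, some $v\in S'$ is joined by $Z$ to at least $\rho(|S'|-1)/9$ vertices of $S'$.
This vertex is light, and adding it to $I$ removes at least $\rho|S'|/9$ vertices from $S'$.
Since $k(1-\rho/9)^r\leq1$, the procedure stops within $r$ steps.

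Next we show that each $U(I)$ is thin.
Put $A=\sqrt{8Lnd}$, and let $j$ be the largest integer with $Ap^{j/2}\geq\lambda$.
Clearly $j\geq1$.
Using $A^2/\lambda^2\leq nd\leq n^2$ and $1/\log(1/p)\leq1+2\rho$, we get
\[
j\leq(1+2\rho)\log(nd)\leq\log(nd)+4L^{4/5}\leq k-\ell\leq 3L.
\]
If $|K|=s<j$, then \eqref{eq:nbr} gives
\[
|U(I)\cap N(K)|\leq\min\{Ld,\,2np^s\}+\frac\lambda2\leq\sqrt{2Lnd}\,p^{s/2}+\frac\lambda2\leq Ap^{s/2}.
\]
So $U(I)$ is $(A,j)$-thin, and $c_j(U(I))\leq(30\lambda)^j$ by Lemma~\ref{lem:thin}.

We can now encode $S$ by three items:
\begin{itemize}
\item the set $I$ of centers of the stars,
\item a $j$-clique $C\subseteq S\cap U(I)$, which exists because $j\leq k-\ell$, and
\item the set $S\setminus C\subseteq N(C)$.
\end{itemize}
The maximality of $j$ gives $p^j<2\lambda^2/A^2$, so $|N(C)|\leq\lambda^2$ by \eqref{eq:nbr}.
The number of codes is therefore at most
\[
(n+1)^r(30\lambda)^j\lambda^{2k}=2^{O(L^{6/5}\log L)}\leq2^{L^{13/10}}.\qedhere
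\]
\end{proof}

\section{Homogeneous sets}\label{sec:hom}

Here we prove Theorem~\ref{thm:greedy} and Corollary~\ref{cor:ramsey}, with $p=1/2$ throughout.
The strategy is as follows.
We associate with the state of the algorithm a random set $U$ of vertices, namely those on which the state depends, and we show that $U$ is thin.
By Lemma~\ref{lem:thin}, it contains only $2^{O(L\log L)}$ cliques of size slightly below $2\log T$.
This gives a short code for the first part of a clique.
Each further vertex is encoded by the step at which it enters $U$.
At that step none of its pairs is critical.
The step costs a factor $O(T^2)$, rather than $O(T)$ as for a classical algorithm, while the pairs joining the vertex to the $i$ earlier ones contribute $2^{-i}$.

It is convenient to attach the randomness to the vertices.
For each $v\in V$, let the \emph{row} $h_v\in\{0,1\}^V$ be uniformly random, independently of the other rows, and put
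\[
x_{uv}=h_u(v)+h_v(u)\pmod 2.
\]
The resulting graph is distributed as $G(n,1/2)$.
A \emph{row query} is an operator of the form
\[
\Or=\sum_{v\in V}\Or_vQ_v.
\]
Here the $Q_v$ are mutually orthogonal projections on the space of the algorithm that do not depend on $h$ and sum to the identity, and $\Or_v$ is a unitary that commutes with $Q_v$ and depends only on $h_v$.
A \emph{row algorithm} is an algorithm that makes row queries, which may differ from step to step.
Since $(-1)^{bx_{uv}}=(-1)^{bh_u(v)}(-1)^{bh_v(u)}$, an edge query is the product of two row queries, one for the smaller and one for the larger endpoint.
So an algorithm with $T$ edge queries is a row algorithm with $2T$ queries.
In this section $\psi_t$ denotes the state after $t$ row queries.

We view $\psi_t$ as a vector-valued function of $h$.
For such a function $\phi$, we write $|\phi(h)|$ for the length of its value and $\|\phi\|^2=\E_h|\phi(h)|^2$.
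Thus $|\psi_t(h)|=1$ for every $h$.
Let $E_v$ be the operator that averages over $h_v$.
The $E_v$ are commuting orthogonal projections.
For $X,U\subseteq V$ put
\[
P_X=\prod_{v\in X}(1-E_v),\qquad \psi_t^U=P_U\prod_{v\notin U}E_v\,\psi_t.
\]
The functions $\psi_t^U$ are orthogonal and their sum is $\psi_t$.
Hence,
\[
\mu_t(U,h)=2^{-n^2}|\psi_t^U(h)|^2
\]
is a probability distribution on the pairs $(U,h)$.
Under $\mu_t$ the rows need not be uniform, but we can still estimate the events we need.

Let $\Pi$ be the indicator of an event determined by the rows in $X$; we identify it with the operator of multiplication by $\Pi$.
It commutes with $E_v$ for every $v\notin X$, so the functions $\Pi\psi_t^U$ with $U\supseteq X$ are orthogonal.
Their sum is $\Pi P_X\psi_t$.
Moreover, $|P_X\psi_t(h)|\leq2^{|X|}$ for every $h$.
Consequently,
\begin{equation}\label{eq:mu}
\mu_t\big(X\subseteq U\text{ and }\Pi=1\big)=\|\Pi P_X\psi_t\|^2\leq4^{|X|}\,\E_h\Pi.
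\end{equation}

The next lemma accounts for one vertex entering $U$.

\begin{lemma}\label{lem:rec}
Let $V_0\subseteq V$, and for each $X\subseteq V_0$ let $\Pi_X$ be a $\{0,1\}$-valued function of $h$, with $\Pi_\emptyset=1$.
Assume that for every $v\in X$ the function $\Pi_{X\setminus\{v\}}$ does not depend on $h_v$, and $E_v\Pi_X\leq q_{|X|}\Pi_{X\setminus\{v\}}$ as functions.
For a row algorithm, put
\[
a_i(t)=\Big(\sum_{X\subseteq V_0,\ |X|=i}\|\Pi_XP_X\psi_t\|^2\Big)^{1/2}.
\]
Then $a_0(t)=1$, and for $i\geq1$ we have $a_i(0)=0$ and
\[
a_i(t+1)\leq a_i(t)+2\sqrt{q_i}\,a_{i-1}(t).
\]
\end{lemma}

\begin{proof}
The first two claims hold because $\|\psi_t\|=1$ and $\psi_0$ is constant.
Let $|X|=i$, $v\in X$ and $X'=X\setminus\{v\}$.
For any $\phi$, the function $E_v\phi$ does not depend on $h_v$, so
\begin{equation}\label{eq:fresh}
\|\Pi_XE_v\phi\|^2\leq q_i\|\Pi_{X'}E_v\phi\|^2\leq q_i\|\Pi_{X'}\phi\|^2.
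\end{equation}
In the second inequality we used that $\Pi_{X'}$ commutes with $E_v$.
As $\Or_v$ is unitary for every $h$, it follows that
\[
\|\Pi_X(\Or_vE_v-E_v\Or_v)\phi\|\leq2\sqrt{q_i}\,\|\Pi_{X'}\phi\|.
\]
Since $\Or_v$ commutes with $E_u$ for $u\neq v$, we have
\[
P_X\Or-\Or P_X=\sum_{v\in X}(\Or_vE_v-E_v\Or_v)P_{X\setminus\{v\}}Q_v.
\]
The terms of this sum take values in the ranges of different projections $Q_v$, which are orthogonal.
Therefore
\[
\sum_{|X|=i}\|\Pi_X(P_X\Or-\Or P_X)\psi_t\|^2\leq4q_i\sum_{|X'|=i-1}\ \sum_{v\in V}\|Q_v\Pi_{X'}P_{X'}\psi_t\|^2=4q_i\,a_{i-1}(t)^2.
\]
The unitary $\Un_{t+1}$ commutes with $\Pi_X$ and $P_X$, and $\|\Pi_X\Or P_X\psi_t\|=\|\Pi_XP_X\psi_t\|$.
The triangle inequality, applied to the vectors indexed by $X$, completes the proof.
\end{proof}

In the rest of the section, $\Pi_X$ is the indicator that $X$ is a clique, and $a_i(t)$ refers to this family with $V_0=V$.
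Lemma~\ref{lem:rec} applies with $q_i=2^{-(i-1)}$.
By \eqref{eq:mu}, the number $a_i(t)^2$ is the expectation of $c_i(U)$ under $\mu_t$.

\begin{proposition}\label{prop:few}
Let $\lambda\leq T\leq n$, and let $j$ be the largest integer with $32T\,2^{-j/2}\geq\lambda$.
Then for every row algorithm and every $t\leq2T$ we have $a_j(t)^2\leq2^{9L\log L}$.
\end{proposition}

\begin{proof}
Put $A=32T$, and note that $1\leq j\leq2L$.
The event that $(X,Y)$ is bad is determined by the rows in $X\cup Y$.
By \eqref{eq:mu} and Lemma~\ref{lem:bad}, the set $U$ contains a bad pair with $\mu_t$-probability at most $n^{-5L}$.

We show that $U$ is $(A,j)$-thin with a similar probability of failure.
Fix $K\subseteq V$ with $|K|=s<j$, and let $w=\lfloor A2^{-s/2}\rfloor+1>\lambda$.
For $X\subseteq V\setminus K$, let $\Pi'_X$ be the indicator that $X\subseteq N(K)$, and consider the seminorm
\[
\|\phi\|_K=\Big(\sum_{X\subseteq V\setminus K,\ |X|=w}\|\Pi'_XP_X\phi\|^2\Big)^{1/2}.
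\]
Lemma~\ref{lem:rec} applies to the family $\Pi'_X$ with $q_i=2^{-s}$ for all $i$.
By induction on $t$, the state $\phi$ of any row algorithm after $t\leq2T$ queries satisfies
\[
\|\phi\|_K\leq\binom tw\big(2\cdot2^{-s/2}\big)^w\leq\Big(\frac{4eT\,2^{-s/2}}w\Big)^w\leq2^{-w}.
\]
Now
\[
P_K\psi_t=\sum_{J\subseteq K}(-1)^{|J|}\prod_{v\in J}E_v\,\psi_t.
\]
Up to sign, the term indexed by $J$ is an average of states of row algorithms after $t$ queries.
These algorithms are obtained from the given one by replacing the rows in $J$ with fixed values in all its queries.
Hence, $\|P_K\psi_t\|_K\leq2^{s-w}$.
Applying the equality in \eqref{eq:mu} to the sets $K\cup X$, we obtain
\[
\mu_t\big(K\subseteq U\text{ and }|U\cap N(K)|\geq w\big)\leq\|P_K\psi_t\|_K^2\leq4^{j-\lambda}.
\]
There are at most $n^j$ sets $K$, so $U$ fails to be $(A,j)$-thin with probability at most $(4n)^j4^{-\lambda}\leq n^{-5L}$.

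Outside these two events, Lemma~\ref{lem:thin} gives $c_j(U)\leq(30\lambda)^j$, and $c_j(U)\leq n^j$ always holds.
Thus
\[
a_j(t)^2\leq(30\lambda)^{2L}+2n^{2L-5L}\leq2^{9L\log L}.\qedhere
\]
\end{proof}

We will use the following union bound for projections twice.
Let $\Pi$ be an orthogonal projection, let $J_1,\ldots,J_m$ be commuting orthogonal projections, and let $J$ project onto the sum of their ranges.
Then $J\leq\sum_iJ_i$, so in the operator norm
\begin{equation}\label{eq:union}
\|\Pi J\|^2=\|\Pi J\Pi\|\leq\sum_i\|\Pi J_i\Pi\|=\sum_i\|\Pi J_i\|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
With high probability $G(n,1/2)$ has no clique of size at least $2L$, so we may assume that $T\leq n$.
By adding idle queries, we may let the algorithm make $T'=\max\{T,\lceil\lambda\rceil\}$ edge queries.
Put
\[
i_0=\lceil2\log(4T')\rceil,\qquad u=\big\lceil5\sqrt{L\log L}\,\big\rceil,\qquad k=i_0+u.
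\]
Then $k\leq2\log T+6\sqrt{L\log L}$.
Larger outputs can be truncated, so it suffices to show that the output is a $k$-clique with probability $o(1)$.

Let $a_i^*=\max_{t\leq2T'}a_i(t)$, and let $j$ be given by Proposition~\ref{prop:few} for $T'$.
Summing the inequality of Lemma~\ref{lem:rec} over the steps gives
\[
a_i^*\leq4T'\,2^{-(i-1)/2}a_{i-1}^*.
\]
We have $0\leq i_0-j\leq2\log\lambda$.
For $j<i\leq i_0$, the factor $4T'2^{-(i-1)/2}$ is at most $4T'2^{-j/2}\leq\lambda$.
For $i>i_0$, it is at most $2^{-(i-1-i_0)/2}$.
Hence,
\[
(a_k^*)^2\leq2^{9L\log L}\,\lambda^{4\log\lambda}\,2^{-u(u-1)/2}\leq2^{-L\log L}.
\]

Let $\psi=\psi_{2T'}$ be the last state.
The probability that the output is a $k$-clique is $\sum_{|S|=k}\|\Pi_S\Lambda_S\psi\|^2$.
We split each term using $1=P_S+(1-P_S)$.
As $\Lambda_S$ commutes with $\Pi_S$ and $P_S$, we have $\|\Pi_SP_S\Lambda_S\psi\|\leq\|\Pi_SP_S\psi\|$.
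The projection $1-P_S$ maps onto the sum of the ranges of the $E_v$ with $v\in S$.
So \eqref{eq:fresh} and \eqref{eq:union} give $\|\Pi_S(1-P_S)\|^2\leq k2^{1-k}$.
Since $\sum_S\|\Lambda_S\psi\|^2=1$, we conclude that
\[
\Big(\sum_{|S|=k}\|\Pi_S\Lambda_S\psi\|^2\Big)^{1/2}\leq a_k^*+\sqrt{k2^{1-k}}.
\]
The right hand side tends to 0, because $k\geq u\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
The complement of $G(n,1/2)$ has the same distribution, and a query to the complement can be simulated by one query to the graph.
Thus Theorem~\ref{thm:greedy} holds for independent sets as well.
If an algorithm with $T$ queries solves the Ramsey search problem with probability at least $1/2$, then $2\log T+6\sqrt{L\log L}>L/2$, which implies the stated bound.
An algorithm that succeeds with this probability on every graph also does so on $G(n,1/2)$.
The matching upper bound is the greedy algorithm of \cite{Xin}; it is also contained in the proof of Corollary~\ref{cor:alpha} below.
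\end{proof}

\section{Cliques}\label{sec:cliques}

When $T\geq n$, the state can depend on every vertex, and we have to follow pairs rather than vertices.
Proposition~\ref{prop:code} concerns a known graph, whereas the Fourier support is only meaningful for unknown variables.
We reconcile the two by hiding a small random set of pairs and revealing the rest of the graph.
The revealed part provides the short codes, and the hidden part provides the non-critical pairs.

We use the parameters \eqref{eq:par}, and $T$ and $k$ are as in Proposition~\ref{prop:code}.
In this section $\psi_t$ is the state after $t$ edge queries.
Let $R$ be a set of pairs, called the \emph{hidden} pairs.
A $k$-set is \emph{balanced} if each of its $\ell$-subsets contains at least $4M$ hidden pairs.

\begin{proposition}\label{prop:hidden}
Fix $R$ and the values $x_{uv}$ for $uv\notin R$, and let the hidden values be independent and uniform.
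Let $\mathcal S$ be a family of balanced $k$-sets such that every $Z\subseteq R$ with $|Z|\leq T$ saturates at most $F$ members of $\mathcal S$.
Then the probability that an algorithm with $T$ queries outputs a set $S\in\mathcal S$ all of whose hidden pairs are edges is at most
\[
2^ke^{-M/8}\big(1+T\sqrt F\big)^2.
\]
\end{proposition}

\begin{proof}
We view the states as functions of $y=(x_{uv})_{uv\in R}$, with $\|\phi\|^2=\E_y|\phi(y)|^2$, and expand them as
\[
\psi_t(y)=\sum_{Z\subseteq R}\widehat\psi_t(Z)\chi_Z(y),\qquad \chi_Z(y)=\prod_{uv\in Z}(-1)^{y_{uv}}.
\]
A query maps $\chi_Z|uv,b,z\rangle$ to $\chi_{Z\triangle\{uv\}}|uv,b,z\rangle$ if $b=1$ and $uv\in R$, and otherwise changes at most its sign.
Thus $\widehat\psi_t(Z)=0$ for $|Z|>t$, and one query changes $\sigma(S,Z)$ by at most 1.

For a vertex set $W$, let $\Pi_W$ now be the indicator that all hidden pairs in $W$ are edges.
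For $S\in\mathcal S$, we define three orthogonal projections by specifying which Fourier components they keep:
\begin{itemize}
\item $P_S$ keeps those with $\sigma(S,Z)\geq M+1$,
\item $B_S$ keeps those with $\sigma(S,Z)\in\{M,M+1\}$, and
\item $J_S$ keeps those with $\sigma(S,Z)\leq M+1$.
\end{itemize}
They commute with $\Un_t$ and with the output measurement.

First we estimate the contribution of the non-critical pairs.
Put $\theta=2^ke^{-M/8}$.
Let $W\subseteq S$ be an $\ell$-set with $g\geq4M$ hidden pairs, and let $J_W$ keep the components with $|Z\cap\binom W2|\leq M+1$.
Both $\Pi_W$ and $J_W$ act only on the tensor factor formed by the functions of these $g$ variables.
On that factor $\Pi_W$ has rank one, and its range is spanned by a unit vector whose $2^g$ Fourier coefficients are all $\pm2^{-g/2}$.
As $M+1\leq3g/8$, Hoeffding's inequality gives
\[
\|\Pi_SJ_W\|^2\leq\|\Pi_WJ_W\|^2=\Prob\big(\mathrm{Bin}(g,1/2)\leq M+1\big)\leq e^{-g/32}\leq e^{-M/8}.
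\]
The range of $J_S$ is the sum of the ranges of these at most $2^k$ projections $J_W$.
By \eqref{eq:union}, $\|\Pi_SJ_S\|^2\leq\theta$.
Since $B_S\leq J_S$ and $1-P_S\leq J_S$, we get
\begin{equation}\label{eq:theta}
\|\Pi_SB_S\|^2\leq\theta,\qquad \|\Pi_S(1-P_S)\|^2\leq\theta.
\end{equation}

Next let
\[
b(t)=\Big(\sum_{S\in\mathcal S}\|\Pi_SP_S\psi_t\|^2\Big)^{1/2}.
\]
Then $b(0)=0$.
Consider the commutator
\[
\Delta_S=P_S\Or-\Or P_S=P_S\Or(1-P_S)-(1-P_S)\Or P_S.
\]
Its two terms have orthogonal ranges and act on complementary subspaces, so $\|\Delta_S\|\leq1$.
They only involve transitions between $\sigma(S,Z)=M$ and $\sigma(S,Z)=M+1$, so $\Delta_S=B_S\Delta_SB_S$.
Every $Z$ kept by $B_S$ saturates $S$.
Hence, by \eqref{eq:theta} and Parseval's identity, for $t\leq T$ we have
\[
\sum_{S\in\mathcal S}\|\Pi_S\Delta_S\psi_t\|^2\leq\theta\sum_{S\in\mathcal S}\|B_S\psi_t\|^2\leq\theta\sum_Z|\widehat\psi_t(Z)|^2\,\big|\{S\in\mathcal S:Z\text{ saturates }S\}\big|\leq\theta F.
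\]
As $\Pi_S$ commutes with $\Or$, the triangle inequality yields $b(t+1)\leq b(t)+\sqrt{\theta F}$.
Thus $b(T)\leq T\sqrt{\theta F}$.

The probability in question is $\sum_{S\in\mathcal S}\|\Pi_S\Lambda_S\psi_T\|^2$.
Splitting each term by $1=P_S+(1-P_S)$ and using \eqref{eq:theta}, we see that its square root is at most
\[
b(T)+\sqrt\theta\,\Big(\sum_{S\in\mathcal S}\|\Lambda_S\psi_T\|^2\Big)^{1/2}\leq\sqrt\theta\,\big(T\sqrt F+1\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
It suffices to show that the output is a $k$-clique of $G\sim G(n,1/2)$ with probability $o(1)$.
Note that $k\leq3L$.
Put each pair into $R$ with probability $\rho$, independently of the other pairs, of $G$ and of the algorithm.
The output is independent of $R$, and $4M\leq\frac\rho2\binom\ell2$.
By the Chernoff bound, the probability that the output is a $k$-set that is not balanced is at most $2^ke^{-M}=o(1)$.

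The graph $H=G\cup R$ is distributed as $G(n,p)$ with $p=(1+\rho)/2$, so it has the property in Proposition~\ref{prop:code} with probability $1-o(1)$.
Condition on $R$ and on the values $x_{uv}$ with $uv\notin R$.
These determine $H$, while the hidden values remain independent and uniform.
Assume that $H$ has the above property, and let $\mathcal S$ be the family of its balanced $k$-cliques.
Every balanced $k$-clique of $G$ belongs to $\mathcal S$, and all its hidden pairs are edges.
By Proposition~\ref{prop:hidden} with $F=2^{L^{13/10}}$, the algorithm outputs such a clique with probability at most
\[
2^{3L}e^{-M/8}\cdot4n^42^{L^{13/10}}.
\]
This tends to 0, as $M\sim L^{7/5}/16$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
Let $\alpha=\min\{2\delta,1+\delta/2\}$.
Theorems~\ref{thm:greedy} and~\ref{thm:large} give $\alpha_{\mathrm q}(\delta)\leq\alpha$.
For the converse, we run the algorithm of \cite{FGNRT}, a greedy phase followed by exhaustive search, using quantum search in the first phase.
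Let
\[
(\nu,\tau)=
\begin{cases}
(0,\ 2\delta)&\text{if }\delta\leq1/2,\\
(2\delta-1,\ 2-2\delta)&\text{if }1/2\leq\delta\leq2/3,\\
(\delta/2,\ 1-\delta/2)&\text{if }\delta\geq2/3.
\end{cases}
\]
In each case $\nu+\tau\leq1$, $\nu+\tau/2\leq\delta$, $2\nu\leq\delta$ and $2\nu+\tau=\alpha$.
Fix $\eps\in(0,1)$, and put $m=\lceil n^{(1-\eps)\nu}\rceil$ and $s=\lfloor(1-\eps)\tau L\rfloor$.
Then $n2^{-s}\geq n^\eps m/2$.
By the Chernoff bound, with high probability every set of at most $s$ vertices has at least $n2^{-s-1}$ common neighbors.

Grow an $s$-clique $K$ one vertex at a time, and then collect a set $Y$ of $m$ distinct common neighbors of $K$.
Each of these $s+m$ steps is a search for an element of a set of density at least $2^{-s-2}$, where a membership test takes $O(L)$ queries.
Quantum search~\cite{BBHT} finds such an element with $O(2^{s/2}L)$ tests and failure probability at most $n^{-2}$.
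Finally, query all pairs in $Y$, and add a maximum clique of $Y$ to $K$.
The total number of queries is $O((s+m)2^{s/2}L^2)+m^2=O(n^{(1-\eps)\delta}L^3)$, which is less than $n^\delta$.

The probability that the searches return a given $K$ and $Y$ depends only on the pairs that meet $K$.
So, given their outcome, the graph induced by $Y$ is distributed as $G(m,1/2)$.
If $\nu>0$, then it contains a clique of size $(2-o(1))\log m$ with high probability~\cite{BE}.
In all cases the output has size at least $(1-\eps-o(1))\alpha L$ with high probability.
Letting $\eps\to0$ completes the proof.
\end{proof}

We close with what remains open.
Corollary~\ref{cor:ramsey} determines the exponent of the Ramsey search problem on $G(n,1/2)$, but not in the worst case, where it is now known to lie between $1/4$ and $1/2$.
Any further improvement of the lower exponent must use a different input distribution.
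We also do not know whether the factor $2^{-4\sqrt{\log n\log\log n}}$ can be replaced by a negative power of $\log n$.
This loss comes from the $2^{O(L\log L)}$ cliques allowed by Proposition~\ref{prop:few}, which take order $\sqrt{L\log L}$ further vertices to eliminate.

\end{document}
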